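\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sse}{\subseteq}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{The $D$-topology on function spaces via smooth extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set $\Ci(M,N)$ of smooth maps between two manifolds is a diffeological
space, and so it carries a canonical topology, the $D$-topology.
Christensen, Sinnamon and Wu identified this topology as the smallest
$\Delta$-generated topology, and also the smallest locally path-connected
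topology, that contains the weak topology.
Their proof rests on a delicate construction of a smooth curve through a
sequence of maps.
We give a short proof of their theorem in which this curve comes from one
uniformly convergent series and one partition of unity.
The same series shows that every $D$-open set is open in the strong topology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Spaces of smooth maps appear throughout geometry, and there are several ways
to topologize them.
The weak and strong topologies on $\Ci(M,N)$ are defined by inequalities on
derivatives.
Souriau's theory of diffeological spaces~\cite{So} suggests a topology which
needs no inequalities: a set is open when its preimage under every smooth
family of maps is open.
This is the $D$-topology of Iglesias-Zemmour~\cite{IZ}.
How is it related to the classical topologies?

The answer was found by Christensen, Sinnamon and
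Wu~\cite[Theorems~4.7 and~4.8]{CSW}.
One obtains the $D$-topology by enlarging the weak topology just enough to
make it $\Delta$-generated or, with the same outcome, locally path-connected.
The hard step is a theorem about curves~\cite[Theorem~A.5]{CSW}:
if maps $f_r$ tend to $f$ along a weakly continuous path in $\Ci(M,N)$, then
a subsequence tends to $f$ along a smooth curve.
After embedding $N$ in $\R^d$, one would like to join these maps by line
segments and retract onto $N$.
But when $M$ is not compact, the segments may leave the domain of the
retraction, however close the maps are in the weak topology.

The proof in~\cite{CSW}, which is the only earlier proof we know of,
deals with this by following the given path closely.
For each member of a cover of $M$ by compact sets, the path is subdivided
with a suitable mesh and interpolated inside convex neighborhoods.
Each of the resulting curves is shown to be smooth at the limit point by an
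induction on mixed partial derivatives.
The curves are then glued, and their meshes are compared to show that the
result has the correct codomain.

We observe that smoothness and the condition on the codomain can be
treated separately.
The required curve is a smooth map $\R \times M \to N$ with prescribed values
on the closed set
\[
  S = \{0, \tfrac12, \tfrac14, \tfrac18, \dots\} \times M .
\]
A sum of bump functions extends these values to a \emph{smooth} map into
$\R^d$; this ignores both $N$ and the path.
The path extends the same values to a \emph{continuous} map into $N$.
Whenever both kinds of extension exist, a partition of unity gives a smooth
extension into $N$.
No subdivisions, meshes or induction are needed.

The two ingredients are classical.
The first is a form of the curve lemmas in~\cite[2.8 and~12.2]{KM}.
The second is a form of Whitney's relative approximation
theorem~\cite[Theorem~6.21 and Corollary~6.27]{Lee};
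see~\cite{KhM} for uses of smooth approximation in the homotopy theory of
function spaces.
Each takes one paragraph to prove, and we prove both.
Our contribution is to combine them on the set $S$.
The use of a tubular neighborhood, and the passage from the curve theorem to
the description of the $D$-topology, follow~\cite{CSW}.

\medskip

The paper is arranged as follows.

Section~\ref{se:background} contains the definitions we need from diffeology,
together with two elementary properties of the $D$-topology.

In Section~\ref{se:weak}, we describe the weak topology by seminorms
(Lemma~\ref{le:basis}), establish the two ingredients
(Lemmas~\ref{le:series} and~\ref{le:extension}), and deduce the curve theorem
(Theorem~\ref{th:curve}).

Section~\ref{se:D} has the main results. For arbitrary $M$ and $N$, we show that
(1) the $D$-topology is the smallest locally path-connected topology, and the
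smallest $\Delta$-generated topology, containing the weak topology
(Theorem~\ref{th:main});
(2) it equals the weak topology exactly when the latter is locally
path-connected (Corollary~\ref{co:equal}); and
(3) it is contained in the strong topology (Theorem~\ref{th:strong}).

\medskip

Throughout, manifolds are smooth, Hausdorff, second countable and of finite
dimension, and they have no boundary.
We use two textbook facts without proof.
First, every open cover of a manifold has a subordinate smooth partition of
unity with locally finite supports~\cite[Theorem~2.23]{Lee}.
Second, every manifold embeds in some $\R^d$, and every embedded submanifold
of $\R^d$ is a smooth retract of an open
neighborhood~\cite[Theorems~6.15 and~6.24, Proposition~6.25]{Lee}.
No result of~\cite{CSW} is assumed.

\section{Background on the $D$-topology}\label{se:background}

The material in this section is known. A thorough account of diffeology is
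given in~\cite{IZ}.

\begin{definition}[\cite{So,IZ}]
A \dfn{diffeology} on a set $X$ is a collection of maps from open subsets of
Euclidean spaces to $X$, called \dfn{plots}, which contains the constant
maps, is closed under precomposition with smooth maps, and contains every map
that is locally a plot.
A subset of $X$ is \dfn{$D$-open} if its preimage under every plot is open.
These subsets form the \dfn{$D$-topology}.
\end{definition}

For manifolds $M$ and $N$, we give $\Ci(M,N)$ the \dfn{functional diffeology}.
Its plots are the maps $p : U \to \Ci(M,N)$ for which
$(u,x) \mapsto p(u)(x)$ is smooth on $U \times M$.
A \dfn{smooth curve} is a plot with domain $\R$.

\begin{definition}
A topology on $X$ is \dfn{$\Delta$-generated} if it contains every set whose
preimages under all continuous maps $\Delta^n \to X$, $n \geq 0$, are open.
Here $\Delta^n$ is the standard simplex.
A topology is \dfn{locally path-connected} if every neighborhood of a point
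contains a path-connected neighborhood of that point or, equivalently, if the
path components of open sets are open.
\end{definition}

\begin{lemma}[\cite{He,La,SYH}]\label{le:formal}
Every $D$-topology is $\Delta$-generated, and every $\Delta$-generated
topology is locally path-connected.
\end{lemma}

\begin{proof}
Give $X$ a $D$-topology, and suppose that $A \sse X$ has open preimage under
every continuous map from a simplex.
Let $p : U \to X$ be a plot.
Each point of $U$ has a simplex as a neighborhood, and $p$ is continuous on
this simplex. Hence $p^{-1}(A)$ is open, and so $A$ is $D$-open.

Now let $C$ be a path component of an open set $W$ in a $\Delta$-generated
space $X$.
For continuous $g : \Delta^n \to X$, the set $g^{-1}(C)$ is a union of path
components of the open set $g^{-1}(W) \sse \Delta^n$, so it is open.
Thus $C$ is open.
\end{proof}

\section{The weak topology and smooth curves}\label{se:weak}

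Fix manifolds $M$ and $N$, which we may assume to be non-empty.
Consider a map $f \in \Ci(M,N)$, charts $(U,\phi)$ of $M$ and $(V,\psi)$ of
$N$, a compact set $K \sse U$ with $f(K) \sse V$, an integer $r \geq 0$ and
a number $\epsilon > 0$.
Let $\cN^r(f,\phi,\psi,K,\epsilon)$ be the set of $g \in \Ci(M,N)$ such that
$g(K) \sse V$ and all partial derivatives of
$\psi g \phi^{-1} - \psi f \phi^{-1}$ of order at most $r$ have norm less
than $\epsilon$ on $\phi(K)$.
These sets are a subbasis for the \dfn{weak topology}~\cite[Chapter~2]{Hi}.

We make two choices, which stay in force for the rest of the paper.
First, regard $N$ as an embedded submanifold of $\R^d$, and choose an open set
$O \supseteq N$ with a smooth retraction $\rho : O \to N$.
For $y \in N$, put
\[
  \delta(y) = \min\{1, \dist(y, \R^d \setminus O)\}
  \qquad\text{and}\qquad
  B(y) = \{ v \in \R^d \mid |v-y| < \delta(y) \},
\]
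with $\delta = 1$ if $O = \R^d$.
Then $\delta$ is positive and continuous, and $B(y)$ is a convex subset of $O$.

Second, choose charts $(U_k,\phi_k)$ of $M$ and compact sets $K_k \sse U_k$,
for $k \geq 1$, such that the interiors of the $K_k$ cover $M$.
Define an increasing sequence of seminorms on $\Ci(M,\R^d)$ by
\[
  \|u\|_j = \max_{k \leq j} \ \max_{|\alpha| \leq j} \
            \sup_{\phi_k(K_k)} |\partial^\alpha (u \circ \phi_k^{-1})| ,
  \qquad j \geq 1,
\]
and for $f \in \Ci(M,N)$ let
\[
  W_j(f) = \{ g \in \Ci(M,N) \mid \|g-f\|_j < 1/j \} .
\]
The first lemma is the standard fact that the weak topology can be computed
in $\R^d$.

\begin{lemma}\label{le:basis}
The sets $W_1(f) \supseteq W_2(f) \supseteq \cdots$ form a neighborhood basis
at $f$ for the weak topology.
\end{lemma}

\begin{proof}
Let $\Theta$ be a smooth map between open subsets of Euclidean spaces.
By the chain rule, the derivatives of $\Theta \circ v$ of order at most $r$ at
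a point are a continuous function of those of $v$.
So if $u$ sends a compact set into the domain of $\Theta$, and $v$ is
sufficiently $C^r$-close to $u$ on that set, then $\Theta \circ v$ is defined
there and is as $C^r$-close to $\Theta \circ u$ as we wish.
Likewise, a change of coordinates in $M$ preserves $C^r$-closeness on compact
sets.

Given a subbasic set containing $f$, cover its compact set $K$ by finitely many
of the sets $K \cap K_k$ and take $\Theta = \psi \circ \rho$ on $\rho^{-1}(V)$.
This shows that the subbasic set contains some $W_j(f)$.
Conversely, given $j$, write each of $K_1, \dots, K_j$ as a finite union of
compact sets, each mapped by $f$ into a chart $(V,\psi)$, and take
$\Theta = \psi^{-1} : \psi(V) \to \R^d$.
This shows that $W_j(f)$ contains a finite intersection of subbasic sets
containing $f$.
\end{proof}

Thus a map $p$ into $\Ci(M,N)$ is weakly continuous at $t_0$ if and only if,
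for each $j$, we have $\|p(t)-p(t_0)\|_j \to 0$ as $t \to t_0$.
In that case $p(t) \to p(t_0)$ locally uniformly on $M$.
In particular, if $p$ is weakly continuous, then $(t,x) \mapsto p(t)(x)$ is
continuous.

We now come to the two ingredients.
The first gives a smooth curve which is allowed to leave $N$.

\begin{lemma}[{cf.~\cite[2.8 and~12.2]{KM}}]\label{le:series}
Suppose that $f_r \to f$ weakly in $\Ci(M,N)$.
Then there are indices $r_1 < r_2 < \cdots$ and a smooth map
$L : \R \times M \to \R^d$ with $L(0,\cdot) = f$ and
$L(2^{-j},\cdot) = f_{r_j}$ for all $j \geq 1$.
Moreover, each value $L(t,x)$ lies on the segment from $f(x)$ to $f_{r_j}(x)$
for some $j$.
\end{lemma}

\begin{proof}
Choose smooth functions $\beta_j : \R \to [0,1]$ with $\beta_j(2^{-j}) = 1$,
whose supports are pairwise disjoint compact subsets of $(0,1)$.
Let $c_j$ be a bound for $|\beta_j|, |\beta_j'|, \dots, |\beta_j^{(j)}|$.
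Choose $r_1 < r_2 < \cdots$ with $c_j \|f_{r_j} - f\|_j \leq 2^{-j}$, and set
\[
  L(t,x) = f(x) + \sum_{j=1}^{\infty} \beta_j(t) \, \bigl(f_{r_j}(x) - f(x)\bigr).
\]
Fix $k$ and work in the chart $\phi_k$.
For $j \geq k$, every partial derivative in $(t,x)$ of order at most $j$ of the
$j$th term is bounded by $2^{-j}$ on $\R \times K_k$.
So the series and all of its termwise derivatives converge uniformly on
$\R \times K_k$.
As the interiors of the $K_k$ cover $M$, the map $L$ is smooth.
The other claims hold because all $\beta_j$ vanish at $0$ and at most one is
non-zero at any $t$.
\end{proof}

The second ingredient moves a smooth map into $N$, using a continuous map as a
guide.

\begin{lemma}[{cf.~\cite[Corollary~6.27]{Lee}}]\label{le:extension}
Let $S$ be a closed subset of a manifold $P$.
If a continuous map $h : P \to N$ and a smooth map $L : P \to \R^d$ agree on
$S$, then some smooth map $P \to N$ agrees with them on $S$.
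\end{lemma}

\begin{proof}
Consider the open sets
\[
  P_* = \{ z \in P \mid L(z) \in B(h(z)) \}
  \quad\text{and}\quad
  P_y = \{ z \in P \setminus S \mid y \in B(h(z)) \}, \quad y \in N .
\]
They cover $P$, since $S \sse P_*$ and each $z \notin S$ lies in $P_{h(z)}$.
Take a subordinate smooth partition of unity $\lambda_*$, $(\lambda_y)_{y \in N}$,
and define a smooth map $Q : P \to \R^d$ by
\[
  Q(z) = \lambda_*(z) \, L(z) + \sum_{y \in N} \lambda_y(z) \, y .
\]
Each $Q(z)$ is a convex combination of points of $B(h(z))$, so it lies in $O$.
On $S$, every $\lambda_y$ vanishes, so $Q = L = h$ there.
Hence $\rho \circ Q$ is the required map.
\end{proof}

The curve theorem \cite[Theorem~A.5]{CSW} follows by applying one lemma after
the other.

\begin{theorem}\label{th:curve}
Let $p : \R \to \Ci(M,N)$ be weakly continuous, and let $t_r \to 0$ in $\R$.
Then, for some $r_1 < r_2 < \cdots$, there is a smooth curve
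$q : \R \to \Ci(M,N)$ with $q(0) = p(0)$ and $q(2^{-j}) = p(t_{r_j})$ for all
$j \geq 1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:series} to $p(t_r) \to p(0)$ to obtain $(r_j)$ and $L$.
Since $t_{r_j} \to 0$, linear interpolation gives a continuous function
$\sigma : \R \to \R$ with $\sigma(0) = 0$ and $\sigma(2^{-j}) = t_{r_j}$.
Then $h(t,x) = p(\sigma(t))(x)$ defines a continuous map $\R \times M \to N$,
which agrees with $L$ on the closed set
$S = \{0, \frac12, \frac14, \dots\} \times M$.
By Lemma~\ref{le:extension}, some smooth map $H : \R \times M \to N$ agrees
with $h$ on $S$.
Put $q(t) = H(t,\cdot)$.
\end{proof}

\begin{remark}
The proof uses only that $p(t_r) \to p(0)$ weakly in $\Ci(M,N)$ and that
$(t,x) \mapsto p(t)(x)$ is a continuous map into $N$.
So the theorem holds under these weaker hypotheses, and the maps $p(t)$ at
other times need not even be differentiable.
\end{remark}

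\section{The $D$-topology on $\Ci(M,N)$}\label{se:D}

We start the comparison with the easy inclusion.

\begin{proposition}\label{pr:weak}
Every weakly open subset of $\Ci(M,N)$ is $D$-open.
\end{proposition}

\begin{proof}
Let $p : U \to \Ci(M,N)$ be a plot and let $u_0 \in U$.
Each partial derivative of $(u,s) \mapsto p(u)(\phi_k^{-1}(s))$ is uniformly
continuous on $C \times \phi_k(K_k)$, where $C \sse U$ is a compact
neighborhood of $u_0$.
Hence $\|p(u) - p(u_0)\|_j \to 0$ as $u \to u_0$, for each $j$.
So every plot is weakly continuous, which is the claim.
\end{proof}

We can now prove the main theorem, which combines Theorems~4.7 and~4.8
of~\cite{CSW}.

\begin{theorem}\label{th:main}
For any manifolds $M$ and $N$, among the topologies on $\Ci(M,N)$ which contain
the weak topology, the $D$-topology is both the smallest locally path-connected
one and the smallest $\Delta$-generated one.
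\end{theorem}

\begin{proof}
By Proposition~\ref{pr:weak} and Lemma~\ref{le:formal}, the $D$-topology
contains the weak topology and has both properties.
Since $\Delta$-generated topologies are locally path-connected, it remains to
show that any locally path-connected topology $\tau$ containing the weak
topology contains every $D$-open set $A$.

Suppose that $f \in A$ and that $A$ is not a $\tau$-neighborhood of $f$.
For each $r \geq 1$, the set $W_r(f)$ contains a $\tau$-path-connected
$\tau$-neighborhood of $f$, and this neighborhood has a point $f_r \notin A$.
So there is a loop in $W_r(f)$, based at $f$ and passing through $f_r$, which
is $\tau$-continuous and therefore weakly continuous.
Let $p : \R \to \Ci(M,N)$ run through the $r$th loop on
$[\frac{1}{r+1}, \frac1r]$, and let $p(t) = f$ for $t \notin (0,1]$.
Then $p$ is weakly continuous away from $0$, and also at $0$, because
$p(t) \in W_r(f)$ for $t \leq \frac1r$.

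Choose $t_r \in [\frac{1}{r+1}, \frac1r]$ with $p(t_r) = f_r$.
Theorem~\ref{th:curve} gives a smooth curve $q$ with $q(0) = f \in A$ and
$q(2^{-j}) = f_{r_j} \notin A$ for all $j$.
Then $q^{-1}(A)$ is not open, contrary to the assumption that $A$ is $D$-open.
\end{proof}

\begin{corollary}[{\cite[Corollaries~4.9 and~4.10]{CSW}}]\label{co:equal}
The $D$-topology on $\Ci(M,N)$ equals the weak topology exactly when the latter
is locally path-connected. This is always the case for $N = \R^d$.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{th:main}.
For $N = \R^d$, the sets $W_j(f)$ are convex, and line segments are weakly
continuous paths.
\end{proof}

Finally, we recover the upper bound in \cite[Theorem~4.13]{CSW}.
The \dfn{strong topology} is generated by the intersections
$\bigcap_i \cN^r(f,\phi'_i,\psi_i,K'_i,\epsilon_i)$ in which the domains of the
charts $\phi'_i$ form a locally finite family.
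It contains the weak topology.
A strong neighborhood can keep line segments inside $O$, so here
Lemma~\ref{le:series} alone supplies the curve.

\begin{theorem}\label{th:strong}
Every $D$-open subset of $\Ci(M,N)$ is open in the strong topology.
\end{theorem}

\begin{proof}
Let $A$ be $D$-open and let $f \in A$.
We first check that
\[
  G = \{ g \in \Ci(M,N) \mid g(x) \in B(f(x)) \text{ for all } x \in M \}
\]
is a strong neighborhood of $f$.
By paracompactness, $M$ has a locally finite cover by relatively compact chart
domains, with charts $\phi'_i$, each mapped by $f$ into the domain of a chart
$\psi_i$ of $N$.
Let the compact sets $K'_i$ be the supports of a subordinate partition of unity.
On $K'_i$, the function $\delta \circ f$ has a positive lower bound.
So, by continuity of $\psi_i^{-1}$ and compactness, there is an $\epsilon_i > 0$
such that $|g-f| < \delta \circ f$ on $K'_i$ for all
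$g \in \cN^0(f,\phi'_i,\psi_i,K'_i,\epsilon_i)$.
The intersection of these sets is strongly open, contains $f$ and lies in $G$.

If $A$ is not a strong neighborhood of $f$, we can choose
$f_r \in (G \cap W_r(f)) \setminus A$ for each $r$.
Then $f_r \to f$ weakly, and the map $L$ of Lemma~\ref{le:series} satisfies
$L(t,x) \in B(f(x)) \sse O$ by convexity.
So $q(t) = \rho \circ L(t,\cdot)$ is a smooth curve with $q(0) \in A$ and
$q(2^{-j}) \notin A$ for all $j$, which is impossible.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.14]{CSW}}]
For compact $M$, the weak, strong and $D$-topologies on $\Ci(M,N)$ are the same.
\end{corollary}

\begin{proof}
A locally finite family in a compact space has only finitely many non-empty
members, so the strong topology equals the weak one.
Now apply Proposition~\ref{pr:weak} and Theorem~\ref{th:strong}.
\end{proof}

\end{document}
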